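\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\F}{\overline F}

\begin{document}

\title[Persistence of AR(1) sequences: a renewal proof]
{Persistence of AR(1) sequences with Rademacher innovations:
an elementary renewal proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the chain $X_{n+1}=aX_n+\xi_{n+1}$ with i.i.d.\ innovations
$\pm1$ and $\frac12<a\le\frac23$. Vysotsky and Wachtel determined the exact
asymptotics of the probability that it remains non-negative, showed that the
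decay rate is a devil's staircase in $a$, and described the limiting
conditional law. We give a short proof of their theorem in full.

The asymptotics comes from a scalar renewal equation. The one estimate needed
to solve it follows from the fact that a non-negative path remains
non-negative when some of its innovations are raised. The proof uses no
spectral theory, no ergodic theory and no bounds on digit frequencies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
Fix $p\in(0,1)$ and put $q=1-p$. Let $\xi_1,\xi_2,\ldots$ be independent,
with $\pr(\xi_n=1)=p$ and $\pr(\xi_n=-1)=q$. For $a\in(0,1)$, define
\[
X_{n+1}=aX_n+\xi_{n+1},\qquad \tau=\inf\{n\ge0:X_n<0\}.
\]
We write $\pr_x$ when $X_0=x$, and $\pr_\nu$ when $X_0$ has law $\nu$ and is
independent of the innovations. The persistence problem asks how fast
$\pr_x(\tau>n)$ decays, and where the chain is if it has survived until
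time $n$.

Hinrichs, Kolb and Wachtel \cite{HKW} found the exact asymptotics for a large
class of innovations with a density, and Aurzada, Mukherjee and Zeitouni
\cite{AMZ} identified persistence exponents of general Markov chains as
eigenvalues. Uniform innovations are treated in \cite{ABRS} and stable ones in
\cite{MS}. A criterion for chains with soft killing, applied to Bernoulli
convolutions among other examples, is given in \cite{CSV}. The survey
\cite{AS} provides wider background.

For the innovations $\pm1$ and $a\le\frac23$, the problem was solved by
Vysotsky and Wachtel \cite{VW}, who discovered that it is governed by an
expanding map of an interval. Their proof, the only one we know of, has three
main ingredients. The first is a uniform bound on digit frequencies for this
map. The second is quasi-compactness of the killed transition operator,
established separately for the different types of the orbit of zero. The third
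is the ergodic theory of linear mod $1$ maps, due to Parry, Halfin, Hofbauer,
and Faller and Pfister. In this note we prove the main theorem of \cite{VW}
without any of the three.

\subsection{Main results}
For $a\in[\frac12,\frac23]$, put
\[
b=\frac1{1-a},\qquad h=ab-1=\frac{2a-1}{1-a},\qquad E=[0,b],\qquad I=(h,1).
\]
Then $0\le h\le1$ and $b\le3\le 2/a$. A chain started in $E$ stays there until
time $\tau$. Define $T:E\setminus I\to E$ by
\[
Ty=\begin{cases}
(y+1)/a, & 0\le y\le h,\ y<1,\\
(y-1)/a, & 1\le y\le b.
\end{cases}
\]
Note that $T1=0$ and $Tb=b$, and that $Th=b$ if $a<\frac23$. The
\emph{orbit} $y,Ty,T^2y,\ldots$ of $y\in E$ stops at the time
$\varkappa(y)=\inf\{k\ge0:T^ky\in I\}\le\infty$. For integers
$0\le k\le\varkappa(y)$, let
\[
\delta_k(y)=\ind\{T^ky<1\},\qquad L_k(y)=\sum_{i=0}^{k-1}\delta_i(y).
\]
We drop the argument when $y=0$, and we add the subscript $a$ when the
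dependence on $a$ matters. Finally, let
\[
Q=\{y\in E:\varkappa(y)=\infty\},\qquad
S=\{a\in[\tfrac12,\tfrac23]:\varkappa_a=\infty\}.
\]

\begin{theorem}[{Vysotsky and Wachtel \cite[Theorem~1]{VW}}]\label{thm}
Let $p\in(0,1)$. In parts (i), (iii) and (iv), let $a\in(\frac12,\frac23]$.
\begin{enumerate}[(i),leftmargin=*]
\item The equation
\begin{equation}\label{eq:lambda}
\sum_{k=0}^{\varkappa}\delta_k\Big(\frac p\lambda\Big)^{k+1}
\Big(\frac qp\Big)^{L_k}=1
\end{equation}
has exactly one positive root $\lambda_a$, and $\lambda_a>p$. As $n\to\infty$,
\[
\pr_x(\tau>n)\sim cV(x)\lambda_a^n\quad\text{uniformly in }x\in E,
\]
where $V$ and $c\in(0,1)$ are given by
\begin{align*}
V(x)&=\sum_{k=0}^{\varkappa}\Big(\frac p{\lambda_a}\Big)^k
\Big(\frac qp\Big)^{L_k}\ind\{T^k0\le x\},\\
\frac1c&=1+\sum_{k=1}^{\varkappa}k\delta_k\Big(\frac p{\lambda_a}\Big)^{k+1}
\Big(\frac qp\Big)^{L_k}.
\end{align*}

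\item We have $\lambda_{1/2}=p$, and $a\mapsto\lambda_a$ is continuous and
non-decreasing on $[\frac12,\frac23]$. The set $S$ is closed and Lebesgue
null. The function $\lambda_a$ is constant on each interval disjoint from $S$,
and non-constant on each relatively open interval that meets $S$. Thus the
measure $d\lambda_a$ is non-atomic and singular, and its support is $S$.

\item Uniformly in $x,y\in E$, we have
$\pr_x(X_n\le y\mid\tau>n)\to1-\F(y)$, where
\[
\F(y)=\sum_{k=0}^{\varkappa(y)}\delta_k(y)\Big(\frac p{\lambda_a}\Big)^{k+1}
\Big(\frac qp\Big)^{L_k(y)}.
\]
The limit is the distribution function of a probability measure $\nu$ on $E$,
and $\pr_\nu(X_1\in A\mid\tau>1)=\nu(A)$ for all Borel sets $A\subset E$.

\item The measure $\nu$ is non-atomic. It is uniform on $[0,3]$ if
$(a,p)=(\frac23,\frac12)$, and singular with respect to Lebesgue measure
otherwise. Its support is the set of non-isolated points of $Q$. This set is
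$Q\setminus\bigcup_{k\ge0}T^{-k}(0)$ if the orbit of $0$ contains $b$, and is
$Q$ otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a),leftmargin=*]
\item As in \cite{VW}, the convergence in (i) and (iii) is exponentially fast;
see Proposition~\ref{prop:asymp}.
\item Beyond basic measure theory, we use only Fekete's subadditive lemma,
Cauchy's estimate for Taylor coefficients, and Lebesgue's theorem that the
derivative of a distribution function exists almost everywhere and is the
density of its absolutely continuous part.
\end{enumerate}
\end{remark}

\subsection{Outline of the approach}
Conditioning on the last innovation gives a renewal equation for
$\pr_x(\tau>n)$, whose characteristic equation is \eqref{eq:lambda}. The
difficulty, which is real when $p<\frac12$, is to show that \eqref{eq:lambda}
has a root at which all the series in Theorem~\ref{thm} converge
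geometrically. We define the candidate root as the decay rate of
$\pr_b(\tau>n)$, and observe that any single surviving path is exponentially
less likely than survival itself. This is inequality \eqref{eq:key}, and it
replaces the frequency bounds of \cite[Section~3]{VW}. Parts (i) and (iii)
then follow from the classical generating function argument of renewal theory
\cite[Chapter~XIII]{Feller}, for all $p$ and all types of orbit at once.

In part (ii), continuity holds because $\lambda_a$ is both a submultiplicative
and a supermultiplicative limit, and $S$ is null by a count of surviving
paths. Part (iv) follows from a single scaling relation for $\nu$.

Several ideas are borrowed. From \cite{VW} we take the map $T$, the one-step
computation behind Lemma~\ref{lem:renewal} (written there for the transition
operator), the parity argument in Lemma~\ref{lem:orbit}, and the expansion in
Lemma~\ref{lem:half}. Monotonicity, local constancy and the division into two
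cases in Section~\ref{sec:a} also follow \cite{VW}. All of this is proved
afresh below. Moving a threshold backwards in time is a form of Siegmund
duality \cite{Siegmund}. Estimate \eqref{eq:gap} is an analogue of the
pressure gap for $\beta$-shifts of Climenhaga and Thompson
\cite[Proposition~3.1]{CT}, whose paper also describes the well-known loop
structure of these shifts that corresponds to our renewal equation. Deducing
semicontinuity from Fekete's lemma is a standard device, and so is covering a
set of parameters according to their first digits; cf.\ \cite{Schmeling}. The
proof of singularity adapts the textbook argument for biased binary digits
\cite[Example~31.1]{Billingsley}.

\section{Time reversal and the renewal equation}\label{sec:renewal}

In this section we express the law of the killed chain through the orbits
of~$T$. Except in Section~\ref{sec:a}, the parameter $a\in(\frac12,\frac23]$
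is fixed.

We will often use the following \emph{comparison principle}, which is
immediate by induction. If a path of the chain is non-negative, then raising
its starting point, its innovations or the parameter $a$ can only raise the
path. If the starting point is raised strictly, then so is the whole path.

For $k<\varkappa(y)$ we have $T^ky=aT^{k+1}y+1-2\delta_k(y)$. Hence for
$n\le\varkappa(y)$, the reversed orbit
\begin{equation}\label{eq:path}
T^ny,\ T^{n-1}y,\ \ldots,\ Ty,\ y
\end{equation}
is a non-negative path of the chain, with $L_n(y)$ innovations equal to $-1$.
Its sequence of innovations has probability
\[
w_n(y)=p^{\,n-L_n(y)}q^{L_n(y)}.
\]
For $n>\varkappa(y)$ we put $w_n(y)=0$, and any product containing this factor
is read as zero. Write $w_n=w_n(0)$ and $u_n(x)=\pr_x(\tau>n)$.

\begin{lemma}\label{lem:orbit}
a) The orbit of every $y\in[0,b)$ visits $[0,1)$.

b) If $a=\frac23$, the orbit of $0$ contains neither $h=1$ nor $b=3$.
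\end{lemma}

\begin{proof}
a) On $[1,b]$ we have $b-Ty=(b-y)/a$, so only the orbit of $b$ stays in
$[1,b]$ forever.

b) We have $T0=3/2$ and $T(m/2^k)=3(m\pm2^k)/2^{k+1}$. Hence $2^kT^k0$ is an
odd integer for every $k\ge1$.
\end{proof}

\begin{lemma}\label{lem:renewal}
For all $x,y\in E$ and $n\ge0$,
\begin{align}
\pr_x(X_n>y,\tau>n)&=\sum_{k=0}^{n-1}p\,\delta_k(y)w_k(y)\,u_{n-1-k}(x)
+w_n(y)\ind\{x>T^ny\},\label{eq:tail}\\
u_n(x)&=\sum_{k=0}^{n-1}p\,\delta_kw_k\,u_{n-1-k}(x)
+w_n\ind\{x\ge T^n0\}.\label{eq:renewal}
\end{align}
\end{lemma}

\begin{proof}
Put $G_n(y)=\pr_x(X_n>y,\tau>n)$ for real $y$. This function equals $u_n(x)$
on $(-\infty,0)$ and vanishes on $[b,\infty)$. For $y\in E$ and $n\ge1$,
conditioning on $\xi_n$ gives
\[
G_n(y)=p\,G_{n-1}\Big(\frac{y-1}a\Big)+q\,G_{n-1}\Big(\frac{y+1}a\Big).
\]
The first term equals $pu_{n-1}(x)$ if $y<1$, and the second vanishes if
$y\ge h$. Therefore
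\begin{equation}\label{eq:step}
G_n(y)=p\,\delta_0(y)u_{n-1}(x)+w_1(y)G_{n-1}(Ty).
\end{equation}
Since $w_{k+1}(y)=w_k(y)w_1(T^ky)$ and $G_0(y)=\ind\{x>y\}$, iteration yields
\eqref{eq:tail}.

Now replace $X_n>y$ by $X_n\ge y$ in the definition of $G_n$. The second term
still vanishes for $y>h$, so \eqref{eq:step} holds unless $y=h=1$. By
Lemma~\ref{lem:orbit}.b, this exception does not occur on the orbit of $0$.
As now $G_n(0)=u_n(x)$, iteration yields \eqref{eq:renewal}.
\end{proof}

\section{The root of the characteristic equation}\label{sec:root}

In this section we construct $\lambda_a$ and prove the main estimate. Put
$Z_n=u_n(b)$. By comparison, $u_n(x)\le Z_n$ on $E$, so $Z_{n+m}\le Z_nZ_m$ by
the Markov property. Since $Z_n\ge p^n$, Fekete's lemma gives
\begin{equation}\label{eq:inf}
\lambda:=\lim_{n\to\infty}Z_n^{1/n}=\inf_{n\ge1}Z_n^{1/n}\ge p.
\end{equation}
Consider the power series
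\[
Z(z)=\sum_{n\ge0}Z_nz^n,\qquad W(z)=\sum_{n\ge0}w_nz^n,\qquad
R(z)=\sum_{k\ge0}p\,\delta_kw_kz^{k+1}.
\]
The first has radius of convergence $1/\lambda$, and equation
\eqref{eq:lambda} reads $R(1/\lambda)=1$.

\begin{proposition}\label{prop:root}
The number $\lambda$ in \eqref{eq:inf} exceeds $p$ and is the only positive
root of \eqref{eq:lambda}. Moreover, there are $C>0$ and $\theta\in(0,1)$ such
that
\begin{equation}\label{eq:gap}
\lambda^{-n}w_n(y)\le C\theta^n,\qquad y\in E,\ n\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq:renewal} with $x=b$ says that $Z=RZ+W$, so
$Z=W\sum_{j\ge0}R^j$ as formal series. All the coefficients are non-negative
and $w_0=1$. Hence for $z>0$,
\begin{equation}\label{eq:finite}
Z(z)<\infty\quad\Longleftrightarrow\quad W(z)<\infty\ \text{ and }\ R(z)<1.
\end{equation}
Letting $z\uparrow1/\lambda$, we get $R(1/\lambda)\le1$. On the other hand,
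$R(1/p)>1$. Indeed, the term with $k=0$ equals $1$, and a later term is
positive by Lemma~\ref{lem:orbit}.a applied to $T0=1/a<b$. Thus $\lambda>p$.

Let $n\le\varkappa(y)$ and $L=L_n(y)$. The path \eqref{eq:path} has $n-L$
innovations equal to $+1$. By comparison, the chain started at $b$ survives
until time $n$ if its innovations equal $+1$ at these $n-L$ times, whatever
the others are. Hence $p^{n-L}\le Z_n$. Fix $s\in(0,1)$ so small that
$q\le p^s$. Then
\begin{equation}\label{eq:key}
w_n(y)\le p^{n-L}p^{sL}=(p^{n-L})^{1-s}p^{sn}\le Z_n^{1-s}p^{sn}.
\end{equation}
The right-hand side does not depend on $y$, and its $n$th root tends to
$\lambda(p/\lambda)^s<\lambda$. This proves \eqref{eq:gap}.

By \eqref{eq:gap}, the radii of convergence of $W$ and $R$ exceed $1/\lambda$.
If $R(1/\lambda)<1$, then \eqref{eq:finite} would give $Z(z)<\infty$ for some
$z>1/\lambda$, which is impossible. So $R(1/\lambda)=1$. The root is unique
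because $R$ is strictly increasing in $z>0$ as long as it is finite.
\end{proof}

From now on $\lambda=\lambda_a$. We also need some information on the
symmetric case.

\begin{lemma}\label{lem:half}
Let $p=\frac12$. If $a<\frac23$, then $2a\lambda_a<1$. If $a=\frac23$, then
$\lambda_a=\frac34$ and $\F(y)=1-y/3$.
\end{lemma}

\begin{proof}
Here $R(2a)=\sum_{k=0}^\varkappa\delta_ka^{k+1}$. The function $\ell(y)=1-y/b$
satisfies
\[
\ell(y)=2(1-a)\delta_0(y)+a\,\ell(Ty)\ \text{ on }E\setminus I,\qquad
\ell(y)>a\ \text{ on }I.
\]
If $a<\frac23$, then $2(1-a)>a$. Iterating along the orbit of $0$ and using
$\delta_0=1$, we get $1=\ell(0)>R(2a)$, so $2a<1/\lambda_a$. If $a=\frac23$,
then $2(1-a)=a$ and $I=\varnothing$, so
$\ell(y)=\sum_{k\ge0}\delta_k(y)a^{k+1}$ for all $y\in E$. Taking $y=0$ shows
that $2a\lambda_a=1$, and then the series is $\F(y)$.
\end{proof}

\section{Tail asymptotics for the killed chain}\label{sec:asymp}

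In this section we solve the equations of Lemma~\ref{lem:renewal}
asymptotically. We have
\[
V(x)=\sum_{k\ge0}\lambda^{-k}w_k\ind\{T^k0\le x\},\qquad
\F(y)=\sum_{k\ge0}p\,\delta_k(y)w_k(y)\lambda^{-k-1}.
\]
Both functions are bounded by \eqref{eq:gap}, and $V\ge1$. Thus the next
statement completes the proof of Theorem~\ref{thm}(i).

\begin{proposition}\label{prop:asymp}
We have $c\in(0,1)$, and there is $\gamma\in(0,1)$ such that, uniformly in
$x,y\in E$,
\begin{align}
\lambda^{-n}u_n(x)&=cV(x)+O(\gamma^n),\label{eq:asymp}\\
\pr_x(X_n>y\mid\tau>n)&=\F(y)+O(\gamma^n).\label{eq:yaglom}
\end{align}
\end{proposition}

\begin{proof}
The function $f(z)=R(z/\lambda)=\sum_{k\ge1}f_kz^k$ is analytic for
$|z|<1/\theta$. Its coefficients form a probability distribution with
$f_1=p/\lambda\in(0,1)$. Hence $1/c=f'(1)\in(1,\infty)$, and
$\operatorname{Re}f(z)<1$ whenever $|z|\le1$ and $z\ne1$. Consequently,
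\[
\frac1{1-f(z)}-\frac c{1-z}
\]
is analytic in a disc of radius greater than $1$. By Cauchy's estimate, the
Taylor coefficients $e_n$ of $1/(1-f)$ satisfy $e_n=c+O(\gamma^n)$ for some
$\gamma\in(\theta,1)$.

Since $\theta<\gamma$, summing geometric series shows that
\begin{equation}\label{eq:conv}
\alpha_n=\alpha+O(\gamma^n),\ \ \beta_n=O(\theta^n)
\quad\Longrightarrow\quad
\sum_{k=0}^n\alpha_{n-k}\beta_k=\alpha\sum_{k\ge0}\beta_k+O(\gamma^n).
\end{equation}
The conclusion is uniform in any parameters if the assumptions are and
$\alpha$ is bounded. Passing to generating functions in \eqref{eq:renewal}, we
find
\[
\lambda^{-n}u_n(x)=\sum_{k=0}^ne_{n-k}\,\lambda^{-k}w_k\ind\{T^k0\le x\},
\]
so \eqref{eq:asymp} follows from \eqref{eq:gap} and \eqref{eq:conv}. Next,
divide \eqref{eq:tail} by $\lambda^n$ and apply \eqref{eq:conv} with
$\alpha_n=\lambda^{-n}u_n(x)$ and
$\beta_k=p\,\delta_k(y)w_k(y)\lambda^{-k-1}$. In view of \eqref{eq:gap}, this
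gives
\[
\lambda^{-n}\pr_x(X_n>y,\tau>n)=cV(x)\F(y)+O(\gamma^n).
\]
Dividing by \eqref{eq:asymp}, we obtain \eqref{eq:yaglom}.
\end{proof}

Let us record some properties of $\F$. By \eqref{eq:yaglom},
\eqref{eq:lambda} and Lemma~\ref{lem:orbit}.a,
\begin{equation}\label{eq:F}
\F(0)=1,\qquad \F(b)=0,\qquad 0<\F(y)\le1\ \text{ for }0\le y<b.
\end{equation}
Splitting the series at an index $n\le\varkappa(y)$ gives
\begin{equation}\label{eq:split}
\F(y)=\sum_{k=0}^{n-1}p\,\delta_k(y)w_k(y)\lambda^{-k-1}
+\lambda^{-n}w_n(y)\F(T^ny).
\end{equation}
In particular, $\lambda\F(y)$ equals $p+q\F(Ty)$ with $Ty<b$ if $y<h$, and
equals $p\F(Ty)$ if $y\ge1$. If $h\le y<1$, only the first term of the series
is non-zero and $\lambda\F(y)=p$. So by \eqref{eq:F},
\begin{equation}\label{eq:threshold}
\F(y)>p/\lambda\quad\Longleftrightarrow\quad y<h.
\end{equation}

\section{Dependence of the exponent on the parameter}\label{sec:a}

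In this section we prove Theorem~\ref{thm}(ii). Say that two parameters in
$[\frac12,\frac23]$ \emph{agree up to time $n$} if both have $\varkappa\ge n$
and they have the same digits $\delta_0,\ldots,\delta_{n-1}$. Any two
parameters agree up to time $1$.

\begin{lemma}\label{lem:param}
a) If $a<a'$ agree up to time $n\ge1$, then
\[
0<a'-a\le a^n\,(T_a^n0-T_{a'}^n0)\le3a^n.
\]

b) If, in addition, $a>\frac12$, $T_a^n0\ge h_a$ and $T_{a'}^n0<h_{a'}$, then
$\lambda_a\ne\lambda_{a'}$.

c) If $T_a^n0\in[h_a,1)$, then all $a'$ close enough to $a$, on either side,
agree with $a$ up to time $n$, and $T_{a'}^n0\to T_a^n0$ as $a'\to a$.
\end{lemma}

\begin{proof}
Write $t_k=T_a^k0$ and $t_k'=T_{a'}^k0$.

a) For $k<n$ we have $at_{k+1}-t_k=a't'_{k+1}-t'_k$, that is,
\[
a(t_{k+1}-t'_{k+1})=t_k-t'_k+(a'-a)t'_{k+1}.
\]
Hence $a^n(t_n-t_n')=(a'-a)\sum_{k=1}^na^{k-1}t'_k$. The sum is at least
$t_1'>1$, and $t_n-t_n'\le3$.

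b) Suppose that $\lambda_a=\lambda_{a'}$. Apply \eqref{eq:split} with $y=0$ to
both parameters. The left-hand sides equal $1$ and the digits coincide, so
$\F_a(t_n)=\F_{a'}(t_n')$. This contradicts \eqref{eq:threshold}.

c) Let $k<n$. Then $t_k\ne h_a$, since otherwise $t_n=b_a$. Also $t_k\ne1$,
since otherwise $0$ would be periodic, whereas after time $n$ its orbit either
stops or stays at $b_a$. So $t_k<h_a$ or $t_k>1$. By induction on $k$, these
strict inequalities persist for $a'$ near $a$, and $t'_{k+1}\to t_{k+1}$.
\end{proof}

We now prove the assertions of Theorem~\ref{thm}(ii) in turn.

\medskip
1. \emph{Monotonicity and continuity.}
For $a=\frac12$ we have $T0=b$, so \eqref{eq:lambda} reads $p/\lambda=1$ and
$\lambda_{1/2}=p$. In this case the chain started at $0$ is killed by the
first innovation $-1$, and the chain started at $b=2$ by the second. So
$u_n(0)=p^n$ and $Z_n=p^n+nqp^{n-1}$. Together with \eqref{eq:inf} and
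\eqref{eq:asymp}, this shows that
$\lambda_a=\inf_nZ_n^{1/n}=\lim_nu_n(0)^{1/n}$ on all of $[\frac12,\frac23]$.
By comparison, $u_n(0)$ is non-decreasing in $a$, and hence so is $\lambda_a$.

Put $Y_n=\pr_0(X_1>0,\ldots,X_n>0)$. By comparison, $Y_{n+m}\ge Y_nY_m$ and
$pu_{n-1}(0)\le Y_n\le u_n(0)$; for the lower bound, take $\xi_1=1$. Fekete's
lemma now gives
\[
\sup_{n\ge1}Y_n^{1/n}=\lambda_a=\inf_{n\ge1}Z_n^{1/n}.
\]
For fixed innovations, the paths started at $0$ and at $b_a$ depend
continuously on $a$. Thus, as functions of $a$, the $Y_n$ are finite positive
combinations of indicators of open sets, and the $Z_n$ of closed sets. Hence
the supremum is lower semicontinuous and the infimum is upper semicontinuous.
So $\lambda_a$ is continuous.

\medskip
2. \emph{The complement of $S$.}
Let $\varkappa_a=n<\infty$, so that $h_a<T_a^n0<1$. By
Lemma~\ref{lem:param}.c, all parameters near $a$ have $\varkappa=n$ and the
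same digits, and thus the same equation \eqref{eq:lambda}. Therefore $S$ is
closed and $\lambda_a$ is locally constant outside $S$.

\medskip
3. \emph{Points of $S$.}
We show that $\lambda_a$ is not constant on any neighbourhood of $a_0\in S$.
For $a_0=\frac12$, this holds because $\lambda_a>p$ when $a>\frac12$. Let
$a_0>\frac12$.

Assume first that $T_{a_0}^n0=h_{a_0}$ for some $n$. Then $n\ge1$, and
$a_0<\frac23$ by Lemma~\ref{lem:orbit}.b. By parts c) and a) of
Lemma~\ref{lem:param}, every $a'>a_0$ close to $a_0$ agrees with $a_0$ up to
time $n$ and satisfies $T_{a'}^n0<h_{a_0}<h_{a'}$. By part b),
$\lambda_{a'}\ne\lambda_{a_0}$.

Assume now that the orbit of $0$ under $T_{a_0}$ avoids $h_{a_0}$. Take any
$a\in(\frac12,a_0)$. By Lemma~\ref{lem:param}.a, there is a largest $n$ up to
which $a$ and $a_0$ agree, and $T_{a_0}^n0<T_a^n0$. These two points cannot
both be at least $1$, by maximality of $n$. So $T_{a_0}^n0<1$, and hence
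$T_{a_0}^n0<h_{a_0}$, because this orbit avoids $[h_{a_0},1)$. By maximality
again, $T_a^n0\ge h_a$. Lemma~\ref{lem:param}.b gives
$\lambda_a\ne\lambda_{a_0}$.

\medskip
4. \emph{The set $S$ is null.}
Since $S$ does not depend on $p$, we may take $p=\frac12$. Fix
$a_0\in(\frac12,\frac23)$ and let $Z_n$ refer to $a_0$. Exactly $2^nZ_n$
sequences of $n$ innovations keep the chain with parameter $a_0$, started at
$b_{a_0}$, non-negative. For $a\in S\cap[\frac12,a_0]$, the innovations of the
path \eqref{eq:path} with $y=0$ form one of these sequences, by comparison.
Two parameters with the same sequence agree up to time $n$, so they are at
most $3a_0^n$ apart by Lemma~\ref{lem:param}.a. Hence the Lebesgue measure of
$S\cap[\frac12,a_0]$ is at most $3(2a_0)^nZ_n$. The $n$th root of this bound
tends to $2a_0\lambda_{a_0}$, which is less than $1$ by Lemma~\ref{lem:half}.
So the measure is zero, and it remains to let $a_0\uparrow\frac23$.

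\section{The quasi-stationary distribution and its properties}\label{sec:nu}

In this section we prove parts (iii) and (iv) of Theorem~\ref{thm}.

\subsection{Convergence and quasi-stationarity}
By \eqref{eq:yaglom}, the distribution functions of the laws
$\mu_n=\pr_x(X_n\in\cdot\mid\tau>n)$ converge to $F=1-\F$, uniformly in $x$
and $y$. So $F$ is the distribution function of a probability measure $\nu$ on
$E$, and $\mu_n(A)\to\nu(A)$ for every interval $A\subset\mathbb R$. For an
interval $A\subset E$, the Markov property gives
\[
\frac{u_{n+1}(x)}{u_n(x)}\,\mu_{n+1}(A)
=p\,\mu_n\Big(\frac{A-1}a\Big)+q\,\mu_n\Big(\frac{A+1}a\Big).
\]
Letting $n\to\infty$ and using \eqref{eq:asymp}, we get
\begin{equation}\label{eq:qsd}
\lambda\nu(A)=p\,\nu\Big(\frac{A-1}a\Big)+q\,\nu\Big(\frac{A+1}a\Big)
=\pr_\nu(X_1\in A).
\end{equation}
This equality of measures extends to all Borel sets $A\subset E$. Taking $A=E$
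gives $\lambda=\pr_\nu(\tau>1)$, and (iii) follows.

\subsection{Scaling, non-atomicity and support}
Let $K$ be the support of $\nu$. We first check that $K\subset Q$. If
$a=\frac23$, then $Q=E$. Let $a<\frac23$ and $y\in K$. By \eqref{eq:qsd}, one
of the points $(y\pm1)/a$ lies in $K\subset E$. This forces $y\notin I$, and
the point in question is $Ty$. By induction, $y\in Q$.

We have $\nu(\{0\})=0$ by \eqref{eq:F}. Also $\nu(\{b\})=0$, since
\eqref{eq:qsd} gives $\lambda\nu(\{b\})=p\nu(\{b\})$. As $2/a\ge b$, it
follows that $\nu(A\pm2/a)=0$ for every Borel set $A\subset E$. Applying
\eqref{eq:qsd} to $aA\pm1$, we obtain
\begin{equation}\label{eq:one}
\begin{aligned}
\lambda\nu(aA+1)&=p\,\nu(A),&& A\subset E,\\
\lambda\nu(aA-1)&=q\,\nu(A),&& A\subset[1/a,b].
\end{aligned}
\end{equation}

Fix $y\in Q$ and $n\ge0$. Run the chain with the innovations of the path
\eqref{eq:path}, but from an arbitrary point $x\le b$. It ends at
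\[
\Phi_n(x)=y+a^n(x-T^ny),
\]
and it stays in $E$ exactly when $x$ belongs to
\[
J_n=\{x\le b:\ T^ky+a^{n-k}(x-T^ny)\ge0\ \text{ for }0\le k\le n\}.
\]
This is an interval, and $[T^ny,b]\subset J_n\subset E$. Using \eqref{eq:one}
at each of the $n$ steps, we arrive at the scaling relation
\begin{equation}\label{eq:scaling}
\nu(\Phi_n(A))=\lambda^{-n}w_n(y)\,\nu(A),\qquad A\subset J_n.
\end{equation}
Taking $A=\{T^ny\}$ and using \eqref{eq:gap}, we see that
$\nu(\{y\})\le C\theta^n$ for all $n$. Since $K\subset Q$, the measure $\nu$
has no atoms.

Let $Q'$ be the set of non-isolated points of $Q$, and let $H$ be the set of
points whose orbit contains both $0$ and $b$. Since $Tb=b$, we have
$H=\bigcup_{k\ge0}T^{-k}(0)$ if the orbit of $0$ contains $b$, and
$H=\varnothing$ otherwise. So the description of the support in (iv) follows
from
\[
Q\setminus H\subset K\subset Q'\subset Q\setminus H.
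\]

For the first inclusion, let $y\in Q\setminus H$. The interval $J_n$ is
non-degenerate, because either $T^ny<b$ or all the $T^ky$ are positive. Its
right endpoint is $b$, so $\nu(J_n)>0$ by \eqref{eq:F}. By \eqref{eq:scaling},
the interval $\Phi_n(J_n)$ has positive measure. It contains $y$ and has
length at most $3a^n$. Hence $y\in K$.

The second inclusion holds because $K\subset Q$ and the support of a
non-atomic measure has no isolated points.

For the third, let $y\in H$, with $T^ky=0$ and $T^ny=b$ for some $k<n$. Then
$h<1$ by Lemma~\ref{lem:orbit}.b. Suppose that $y'\in Q$ and
$|y'-y|<a^n(1-h)$. Two points of $E\setminus I$ at distance less than $1-h$
lie on the same side of $I$, so by induction
\[
T^jy'=T^jy+a^{-j}(y'-y),\qquad 0\le j\le n.
\]
All these points lie in $E$. Taking $j=k$ gives $y'\ge y$, and taking $j=n$
gives $y'\le y$. Thus $y$ is isolated in $Q$.

\subsection{Singularity}
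If $(a,p)=(\frac23,\frac12)$, then $\nu$ is uniform by Lemma~\ref{lem:half}.
Conversely, assume that $\nu$ is not singular. We will show that
$(a,p)=(\frac23,\frac12)$.

By Lebesgue's theorem, $F$ has a finite positive derivative on a set of
positive Lebesgue measure. This set lies in $K\subset Q$. Only countably many
orbits contain $b$, so we can choose $y\in Q$ with $0<F'(y)<\infty$ whose
orbit avoids $b$. By Lemma~\ref{lem:orbit}.a, we have $T^ny<1$, and thus
$[1,b]\subset J_n$, for infinitely many $n$.

Fix $z\in[1,b]$. The points $\Phi_n(z)$ and $\Phi_n(b)$ are within $3a^n$ of
$y$. Hence by \eqref{eq:scaling}, as $n\to\infty$ along these values,
\[
\lambda^{-n}w_n(y)\,\nu([z,b])=F(\Phi_n(b))-F(\Phi_n(z))
=a^n\big(F'(y)(b-z)+o(1)\big).
\]
Dividing by the same relation for $z=1$ and passing to the limit, we get
\[
\frac{\nu([z,b])}{\nu([1,b])}=\frac{b-z}{b-1}.
\]
So $\nu$ has a constant density on $[1,b]=aE+1$. By the first line of
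\eqref{eq:one}, $\nu$ is uniform on $E$. Then $E=K\subset Q$, so
$I=\varnothing$ and $a=\frac23$. Finally, the two lines of \eqref{eq:one} with
$A=[1/a,b]$ give $p=\lambda a=q$. This completes the proof of
Theorem~\ref{thm}. \qed

\end{document}
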